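\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Existence of Astheno-K\"ahler Metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a necessary and sufficient condition for a compact complex manifold of dimension $n\geq 3$ to carry an astheno-K\"ahler metric in the sense of Jost and Yau. Such a metric exists if and only if, for some Hermitian metric $\omega$, the linear operator $T\mapsto i\ddb T\wedge\omega^{n-3}$ on $(1,\,1)$-currents satisfies the maximum principle. This rests on an h-principle with $C^\infty$ solutions. Modulo $\mbox{Im}\,\partial+\mbox{Im}\,\bar\partial$, every product $\eta\wedge\omega^{n-3}$ of Hermitian metrics is the $(n-2)$-nd power of a Hermitian metric, and so is every form within a universal pointwise distance of such a power. An example shows that the auxiliary metric cannot be removed from the criterion. As applications, we construct non-K\"ahler Moishezon astheno-K\"ahler manifolds in every dimension $n\geq 4$, and we prove that the astheno-K\"ahler property passes to ramified covers, to total spaces of K\"ahler submersions and to small deformations of $\ddb$-manifolds.}

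\vspace{2ex}

\section{Introduction}\label{section:Introduction}

Which special Hermitian metrics does a given compact complex manifold carry? Much of the effort to classify non-K\"ahler manifolds is organised around this question. We address it here for the astheno-K\"ahler metrics of Jost and Yau.

Let $X$ be a compact connected complex manifold of dimension $n\geq 3$. We identify Hermitian metrics with positive definite $(1,\,1)$-forms. Metrics and forms are $C^\infty$ unless otherwise stated. A metric $\omega$ is called:

\vspace{1ex}

$\cdot$ {\it K\"ahler} when $d\omega=0$, and {\it SKT} when $\ddb\omega=0$;

\vspace{1ex}

$\cdot$ {\it balanced} when $d\omega^{n-1}=0$, and {\it Gauduchon} when $\ddb\omega^{n-1}=0$;

\vspace{1ex}

$\cdot$ {\it astheno-K\"ahler} when $\ddb\omega^{n-2}=0$.

\vspace{1ex}

There is a general existence theorem for each of the first four classes. Gauduchon metrics always exist [Gau77]. The existence of a K\"ahler, SKT or balanced metric is equivalent to the absence of certain positive currents ([HL83], [Egi01], [Mic82]). These criteria come from the Hahn-Banach theorem. It applies because the equation is linear in $\omega$ or in $\omega^{n-1}$, and because every positive definite $(n-1,\,n-1)$-form has an $(n-1)$-st root [Mic82].

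This reasoning breaks down for astheno-K\"ahler metrics when $n\geq 4$. At each point, the powers $\omega^{n-2}$ form a submanifold of dimension $n^2$ in a vector space of dimension $\binom{n}{2}^2$, so the problem is a nonlinear system. These metrics were introduced in [JY93] to extend rigidity theorems for harmonic maps beyond the K\"ahler setting, and they have since been used in [LYZ94] and [STW17], among other places. Obstructions were found in [JY93], [FGV19] and [CR22]. Examples were found on Calabi-Eckmann manifolds [Mat09], nilmanifolds ([FT11], [LU17], [LU26]) and torus bundles [FGV19]. In these constructions the equation is checked on an explicit metric. We know of no general existence criterion in the literature.

Weaker conditions have also been studied, namely the $(n-2)$-Gauduchon condition of Fu-Wang-Wu [FWW13] and the pluriclosed star split condition of Popovici [Pop22]. The latter paper is our starting point. It proposes to work with {\it pairs} of metrics, introduces a Laplace-like operator $P_\omega$ on $(1,\,1)$-forms by $$P_\omega(T)\wedge\omega^{n-2}=(n-2)\,i\ddb T\wedge\omega^{n-3},$$ and argues for the study of Monge-Amp\`ere-type equations whose unknown is a form of positive degree. All three themes appear below, applied to the astheno-K\"ahler equation itself.

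\vspace{2ex}

Our main result says that $(n-2)$-nd roots can be extracted modulo $\mbox{Im}\,\partial+\mbox{Im}\,\bar\partial$.

\begin{The}\label{The:root} For every $n\geq 3$ there is a constant $\varepsilon_n>0$, depending {\bf only on $n$}, with the following property. Let $(X,\,\omega)$ be a compact Hermitian manifold of dimension $n$ and let $\Psi$ be a real $(n-2,\,n-2)$-form on $X$. Suppose that one of the following holds:

\vspace{1ex}

(i)\, $\Psi=\eta\wedge\omega^{n-3}$ for some Hermitian metric $\eta$;

\vspace{1ex}

(ii)\, $|\Psi-\omega^{n-2}|_\omega<\varepsilon_n$ at every point of $X$.

\vspace{1ex}

\noindent Then there exist a $C^\infty$ Hermitian metric $\widetilde\omega$ and a $C^\infty$ $(n-3,\,n-2)$-form $\Gamma$ such that $$\widetilde\omega^{\,n-2}=\Psi+\partial\Gamma+\bar\partial\overline\Gamma.$$
\end{The}

In (i) the two metrics are unrelated, and in (ii) nothing is assumed about derivatives. If $\ddb\Psi=0$, the metric $\widetilde\omega$ is astheno-K\"ahler. For instance, (ii) shows that the Aeppli classes $[\omega^{n-2}]_A$ of astheno-K\"ahler metrics form an open subset of $H^{n-2,\,n-2}_A(X,\,\R)$. We deduce the following criterion.

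\begin{The}\label{The:criterion} Let $X$ be a compact complex manifold with $\mbox{dim}_\C X=n\geq 3$. The following statements are equivalent.

\vspace{1ex}

(a)\, $X$ carries an {\bf astheno-K\"ahler} metric.

\vspace{1ex}

(b)\, $X$ carries a {\bf pair} of Hermitian metrics $(\omega,\,\eta)$ such that $\ddb(\eta\wedge\omega^{n-3})=0$.

\vspace{1ex}

(c)\, $X$ carries a Hermitian metric $\omega$ for which the following {\bf maximum principle} holds for all real $(1,\,1)$-currents $T$: $$i\ddb T\wedge\omega^{n-3}\geq 0\quad\Longrightarrow\quad i\ddb T\wedge\omega^{n-3}=0.$$

(d)\, $X$ carries a Hermitian metric $\omega$ and a real $\ddb$-closed $(n-2,\,n-2)$-form $\Psi$ such that $|\Psi-\omega^{n-2}|_\omega<\varepsilon_n$ everywhere.
\end{The}

No differential equation is imposed on $\omega$ in (c) and (d). Once $\omega$ is chosen, (b), (c) and (d) are linear problems. Condition (c) is the analogue for $P_\omega$ of the fact that subharmonic functions on a compact manifold are harmonic. When $n=3$, the metric disappears from (c) and we recover the known criterion for SKT metrics.

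One might hope for a criterion of this kind with no auxiliary metric. An astheno-K\"ahler manifold carries no non-zero weakly positive $\ddb$-exact $(2,\,2)$-current. This was observed in [FGV19, Corollary 2.1], where it is also pointed out that the lack of roots stands in the way of a converse. The converse does fail, and so does Theorem \ref{The:root} for general strongly positive forms $\Psi$.

\begin{The}\label{The:no-descent} For every $n\geq 5$ there is a compact complex $n$-fold that carries {\bf no} astheno-K\"ahler metric, but has a {\bf finite \'etale cover} that carries one. In particular, it carries no non-zero weakly positive $\ddb$-exact $(2,\,2)$-current.
\end{The}

Condition (d) is open in the $C^0$ topology, so it is compatible with cut-off arguments. We use this in $\S.$\ref{section:applications}. Chiose [Chi14] proved that a manifold of Fujiki's class $\mathcal C$ with an SKT metric is K\"ahler. In particular, an astheno-K\"ahler Moishezon threefold is projective. This is special to dimension three.

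\begin{The}\label{The:Moishezon} For every $n\geq 4$ there is a {\bf non-K\"ahler Moishezon} manifold of dimension $n$ that carries an {\bf astheno-K\"ahler} metric.
\end{The}

Moishezon manifolds are balanced [AB93] and satisfy the $\ddb$-lemma [DGMS75]. Sz\'ekelyhidi, Tosatti and Weinkove [STW17] asked for non-K\"ahler manifolds that are both balanced and astheno-K\"ahler, and examples were given in [FGV19] and [LU17]. Theorem \ref{The:Moishezon} shows that such manifolds exist even among those bimeromorphic to projective ones.

\begin{The}\label{The:stability} Let $X$ be a compact astheno-K\"ahler manifold of dimension $n\geq 3$. A compact connected complex manifold $X'$ is astheno-K\"ahler in each of the following cases.

\vspace{1ex}

(i)\, There is a {\bf finite} surjective holomorphic map $X'\to X$, possibly ramified.

\vspace{1ex}

(ii)\, There are a holomorphic {\bf submersion} $X'\to X$ and a $d$-closed real $(1,\,1)$-form on $X'$ that is positive on the fibres. Here $X$ may also be any compact complex surface.

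\vspace{1ex}

(iii)\, $X'=X_t$ is a sufficiently {\bf small deformation} of $X=X_0$ in a holomorphic family along which $h^{n-1,\,n-1}_{BC}(X_t)$ is constant. This constancy is automatic if $X$ is a $\ddb$-manifold.
\end{The}

Some hypothesis is needed in (iii), since the astheno-K\"ahler property is not open under deformations in general; see [Sfe23].

\vspace{2ex}

The proof of Theorem \ref{The:root} uses convex integration. In $\S.$\ref{section:flexible} we define an open set of $(n-2,\,n-2)$-forms, which we call {\it flexible}, and show that it contains all the products $\eta\wedge\omega^{n-3}$. In $\S.$\ref{section:roots}, finitely many oscillations turn $\Psi$ into an approximate power, and an infinite iteration produces a H\"older continuous root. We then obtain a smooth root by solving an elliptic equation of Monge-Amp\`ere type whose unknown is an $(n-2,\,n-2)$-form.

The oscillations are modelled on Nash's spirals [Nas54]. The general strategy is that of Gromov [Gro86] and M\"uller-\v{S}ver\'ak [MS03], and the H\"older iteration with smoothing follows the pattern of Conti-De Lellis-Sz\'ekelyhidi [CDS12]. We use no theorem from these works. The standard analytic facts that we need are stated in the Appendix.

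\section{Flexible forms of bidegree $(n-2,\,n-2)$}\label{section:flexible}

From now on we put $p:=n-2$.

\subsection{Definitions and general properties}\label{subsection:definitions}

Let $V$ be a complex vector space of dimension $n$, which will later be $T^{1,\,0}_xX$. Let $\Lambda^{p,\,p}_\R$ be the space of real $(p,\,p)$-forms on $V$.

For $A\in\End V$, let $\dd_A$ be the derivation of degree $0$ of the complex exterior algebra that sends a $(1,\,0)$-form $\xi$ to $\xi\circ A$ and vanishes on $(0,\,1)$-forms. Let $\bar\dd_A$ be its conjugate. These two derivations commute, and $\dd_A+\bar\dd_A$ is the derivative of the pullback $(e^{tA})^*$ at $t=0$.

An endomorphism of rank $\leq 1$ has the form $N=w\otimes\xi$, meaning that $Nv=\xi(v)\,w$. In this case $\dd_N=\xi\wedge\iota_w$, where $\iota_w$ is the contraction by $w$. We define a real operator on $\Lambda^{p,\,p}_\R$ by $$L_N:=\dd_N\,\bar\dd_N.$$ It satisfies $L_{zN}=|z|^2L_N$ for $z\in\C$. Since $\xi\wedge\xi=0$, we have $(I+zN)^*=(1+z\dd_N)(1+\bar z\bar\dd_N)$. Hence \begin{eqnarray}\label{eqn:pullback}(I+zN)^*\Phi=\Phi+2\re\,(z\,\xi\wedge\iota_w\Phi)+|z|^2\,L_N\Phi,\hspace{5ex}\Phi\in\Lambda^{p,\,p}_\R.\end{eqnarray} For $g\in GL(V)$ we also have \begin{eqnarray}\label{eqn:conjugation}g^*\,\dd_A=\dd_{g^{-1}Ag}\,g^*\hspace{3ex}\mbox{and}\hspace{3ex}g^*\,L_N=L_{g^{-1}Ng}\,g^*.\end{eqnarray}

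\begin{Def}\label{Def:flexible} For $\Psi\in\Lambda^{p,\,p}_\R$, let ${\cal C}(\Psi)$ be the convex cone of all the finite sums $$(\dd_A+\bar\dd_A)\Psi+\sum_jL_{N_j}\Psi,$$ where $A\in\End V$ and the $N_j$ have rank $\leq 1$. We say that $\Psi$ is {\bf flexible} if ${\cal C}(\Psi)=\Lambda^{p,\,p}_\R$.
\end{Def}

Equivalently, $0$ is interior to the convex hull of finitely many elements of ${\cal C}(\Psi)$. This persists under small perturbations of $\Psi$ and of the endomorphisms involved. Thus the flexible forms make up an open set. It is $GL(V)$-invariant by (\ref{eqn:conjugation}).

\begin{Lem}\label{Lem:uniform} Let $X$ be a compact complex manifold and let $Y$ be a compact subset of the total space of $\Lambda^{p,\,p}_\R T^*X$ consisting of flexible forms. There exist smooth real functions $\varphi_1,\dots,\varphi_m$ and smooth $(1,\,0)$-vector fields $w_1,\dots,w_m$ on $X$ with the following property. Put $N_j=w_j\otimes\partial\varphi_j$. For every $\Phi$ in a neighbourhood of $Y$, lying over $x\in X$, the linear map $$T_\Phi:\End(T^{1,\,0}_xX)\times\R^m\longrightarrow\Lambda^{p,\,p}_\R T_x^*X,\hspace{3ex}T_\Phi(A,\,b)=(\dd_A+\bar\dd_A)\Phi+\sum_jb_j\,L_{N_j}\Phi,$$ has a right inverse $\rho_\Phi$, and its kernel contains an element $\kappa_\Phi$ all of whose components $b_j$ are positive. Both $\rho_\Phi$ and $\kappa_\Phi$ depend smoothly on $\Phi$.
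\end{Lem}

\noindent {\it Proof.} Every endomorphism of rank one of $T^{1,\,0}_xX$ is the value at $x$ of some $w\otimes\partial\varphi$. So for each $\Phi\in Y$ there is a finite family $(N_j)$ such that $T_\Phi$ maps $\End(T^{1,\,0}_xX)\times[0,\,\infty)^m$ onto its target. This remains true near $\Phi$ and when the family is enlarged. By compactness, one family works on a neighbourhood of $Y$.

Using any bundle metrics, put $\rho_\Phi=T_\Phi^*(T_\Phi T_\Phi^*)^{-1}$. We can write $-\sum_jL_{N_j}\Phi=T_\Phi(A,\,b)$ with all $b_j\geq 0$, and then $(A,\,b_1+1,\dots,b_m+1)\in\ker T_\Phi$. The kernels form a vector bundle, and the positivity of the $b_j$ is an open convex condition. A partition of unity therefore gives $\kappa_\Phi$. \hfill $\Box$

\subsection{The form associated with a pair of metrics}\label{subsection:pairs}

\begin{Prop}\label{Prop:pairs} If $\omega$ and $\eta$ are positive definite $(1,\,1)$-forms on $V$, then $\eta\wedge\omega^{n-3}$ is {\bf flexible}. In particular, $\omega^{p}$ is flexible.
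\end{Prop}

\noindent {\it Proof.} Flexibility is unaffected by positive scalar factors. So we may choose a basis $(e_j)$ of $V$, with dual basis $(e^j)$, and assume that $$\omega=\sum_jx_j,\hspace{3ex}\eta=\sum_j\eta_j\,x_j,\hspace{3ex}\eta_1\geq\dots\geq\eta_n>0,\hspace{3ex}\sum_j\eta_j=1,$$ where $x_j=i\,e^j\wedge\bar e^j$. Let $\hat x_{kl}$ be the product of the $x_j$ with $j\neq k,l$. Then $$\Psi:=\frac{\eta\wedge\omega^{n-3}}{(n-3)!}=\sum_{k<l}c_{kl}\,\hat x_{kl},\hspace{3ex}\mbox{where}\hspace{2ex}c_{kl}=u_k+u_l>0\hspace{2ex}\mbox{and}\hspace{2ex}u_k=\frac{1}{2}-\eta_k.$$ Note that $u_1\leq\dots\leq u_n$ and that $u_l>0$ for $l\geq 2$.

A proper convex cone lies in a closed half-space. It therefore suffices to prove that a real $(2,\,2)$-form $B$ vanishes if $B\wedge\Phi\leq 0$ for all $\Phi\in{\cal C}(\Psi)$. Using $\pm A$ and $\pm iA$, we see that such a form satisfies \begin{eqnarray}\label{eqn:dual}B\wedge\dd_A\Psi=B\wedge\bar\dd_A\Psi=0\hspace{3ex}\mbox{and}\hspace{3ex}B\wedge L_N\Psi\leq 0\end{eqnarray} for all $A$ and all $N$ of rank one. The choice $A=I$ gives $B\wedge\Psi=0$.

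\vspace{1ex}

$\bullet$ {\it The diagonal coefficients of $B$ vanish.} For $k\neq j$, let $b_{kj}=b_{jk}$ be the coefficient of $x_k\wedge x_j$ in $B$. Put $b_{jj}=0$ and $r_j=\sum_kb_{kj}$. Taking $A=e_j\otimes e^j$ in (\ref{eqn:dual}) and subtracting from $B\wedge\Psi=0$, we get \begin{eqnarray}\label{eqn:column}\sum_{k\neq j}c_{kj}\,b_{kj}=0,\hspace{3ex}\mbox{that is,}\hspace{3ex}\sum_ku_k\,b_{kj}=-u_j\,r_j.\end{eqnarray}

Let $N=e_j\otimes e^l$ with $l\neq j$. On a monomial in the $x_k$, the operator $L_N$ replaces $x_j$ by $x_l$, and it gives $0$ if $x_j$ is absent. Hence (\ref{eqn:dual}) yields $\sum_{k\neq l}(u_k+u_l)\,b_{kj}\leq 0$. By (\ref{eqn:column}), this reads \begin{eqnarray}\label{eqn:ineq}(u_l-u_j)\,r_j\leq 2u_l\,b_{lj},\hspace{5ex}l\neq j.\end{eqnarray} We sum over $l\neq j$, using (\ref{eqn:column}) and $\sum_lu_l=n/2-1$. The result is $(n/2-1-nu_j)\,r_j\leq-2u_jr_j$, which means that $(n-2)\,\eta_j\,r_j\leq 0$. So $r_j\leq 0$ for every $j$.

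If $2\leq l<j$, the left-hand side of (\ref{eqn:ineq}) is now non-negative, so $b_{lj}\geq 0$. For $j\geq 2$, equality (\ref{eqn:column}) then gives $b_{1j}\leq 0$. Equality (\ref{eqn:column}) for the index $1$ forces all the $b_{1j}$ to vanish. Returning to (\ref{eqn:column}) for $j\geq 2$, we conclude that all the $b_{kj}$ vanish.

\vspace{1ex}

$\bullet$ {\it The inequality in (\ref{eqn:dual}) is an equality.} The function $F(w,\,\xi)=B\wedge L_{w\otimes\xi}\Psi$ is a negative semi-definite Hermitian form in each of its two variables. By the first step, $F(e_j,\,e^l)=0$ for all $j$ and $l$. A semi-definite Hermitian form with zero diagonal vanishes. Applying this first in $w$ and then in $\xi$, we get $F\equiv 0$.

\vspace{1ex}

$\bullet$ {\it Conclusion.} Let $N=w\otimes\xi$. Applying $\dd_N$ to $B\wedge\Psi=0$ and using (\ref{eqn:dual}), we get $\dd_NB\wedge\Psi=0$. We apply $\bar\dd_N$ to this equality and $\dd_N$ to $B\wedge\bar\dd_N\Psi=0$. This gives $$L_NB\wedge\Psi=-\dd_NB\wedge\bar\dd_N\Psi=B\wedge L_N\Psi=0.$$ Now $L_NB=-\xi\wedge\bar\xi\wedge\iota_w\iota_{\bar w}B$ and $\xi$ is arbitrary, so $(\iota_w\iota_{\bar w}B)\wedge\Psi=0$.

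For $k\neq l$, the coefficient of $e^k\wedge\bar e^l\wedge\hat x_{kl}$ in this product is $\pm c_{kl}\,B(w,\,\bar w,\,e_k,\,\bar e_l)$. By polarisation in $w$, we find that $B(e_a,\,\bar e_b,\,e_k,\,\bar e_l)=0$ whenever $k\neq l$. Since $B$ is alternating in $e_a$ and $e_k$, the same holds when $a\neq l$ and when $a=k$. This covers all the cases, so $B=0$. \hfill $\Box$

\vspace{2ex}

The flexible forms make up an open $GL(V)$-invariant set, and $GL(V)$ acts transitively on metrics. We can therefore {\bf fix} $\varepsilon_n>0$ such that every $\Psi\in\Lambda^{p,\,p}_\R$ with $|\Psi-\omega^p|_\omega<\varepsilon_n$ for some $\omega>0$ is flexible.

\section{Extraction of roots modulo $\mbox{Im}\,\partial+\mbox{Im}\,\bar\partial$}\label{section:roots}

We fix a background Hermitian metric $\gamma$ on the compact manifold $X$. It defines the Hodge operator $\star$, the formal adjoints and the $C^k$ norms $\|\cdot\|_k$. For a $(p-1,\,p)$-form $\Gamma$, we put $$D\Gamma:=\partial\Gamma+\bar\partial\overline\Gamma,$$ and we write $\Phi\equiv\Phi'$ if $\Phi-\Phi'=D\Gamma$ for a smooth $\Gamma$. In this section we prove the following

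\begin{The}\label{The:h-principle} Let $(\Psi_s)_{s\in[0,\,1]}$ be a smooth path of real $(p,\,p)$-forms on $X$ that are {\bf flexible} at every point. If $\Psi_0$ is the $p$-th power of a Hermitian metric, there is a Hermitian metric $\widetilde\omega$ such that $\widetilde\omega^{\,p}\equiv\Psi_1$.
\end{The}

\noindent {\bf Proof of Theorem \ref{The:root}, assuming Theorem \ref{The:h-principle}.} Take $\Psi_s=(1-s)\,\omega^p+s\,\Psi$. In case (i), we have $\Psi_s=((1-s)\,\omega+s\,\eta)\wedge\omega^{n-3}$, which is flexible by Proposition \ref{Prop:pairs}. In case (ii), $\Psi_s$ is flexible by the choice of $\varepsilon_n$. \hfill $\Box$

\vspace{2ex}

Oscillations will enter through one identity. If $\varphi$ is a real function, $\mu>0$ is a constant and $Z$ is a $(p-1,\,p)$-form, then \begin{eqnarray}\label{eqn:oscillation}2\re\Big(e^{i\mu\varphi}\,\partial\varphi\wedge Z\Big)=D\bigg(\frac{e^{i\mu\varphi}}{i\mu}\,Z\bigg)-2\re\bigg(\frac{e^{i\mu\varphi}}{i\mu}\,\partial Z\bigg).\end{eqnarray} So the middle term in (\ref{eqn:pullback}) is small modulo $\mbox{Im}\,D$ when $z$ oscillates rapidly in the direction $\xi$.

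\subsection{Approximate roots}\label{subsection:approximate}

Put $\nu:=2n+1$. We first show that $\Psi_1$ has an exact algebraic factorisation.

\begin{Lem}\label{Lem:factorisation} There exist a Hermitian metric $\widehat\omega$, smooth $(1,\,0)$-vector fields $v_1,\dots,v_r$ and smooth $(1,\,0)$-forms $\xi_1,\dots,\xi_r$ on $X$ such that the endomorphisms $H_j=v_j\otimes\xi_j$ satisfy $$\Psi_1=(1+L_{H_r})\cdots(1+L_{H_1})\,\widehat\omega^{\,p}\hspace{3ex}\mbox{and}\hspace{3ex}|\tr H_j|\leq\frac{1}{2\sqrt\nu}.$$
\end{Lem}

\noindent {\it Proof.} Extend the path smoothly a little beyond $[0,\,1]$. Apply Lemma \ref{Lem:uniform} to the set of all the values $\Psi_s(x)$ with $s\in[0,\,1]$. For a large constant $C$, the pair $$(A^0,\,b^0):=\rho_{\Psi_s}(\partial_s\Psi_s)+C\,\kappa_{\Psi_s}$$ has all its components $b^0_j$ positive on $X\times[0,\,1]$, and $T_{\Psi_s}(A^0,\,b^0)=\partial_s\Psi_s$.

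For $(x,\,s)\in X\times[0,\,1]$, $z\in\Lambda^{p,\,p}_\R T^*_xX$ and small $\tau$, put $(A,\,b)=\tau\,(A^0,\,b^0)+\rho_{\Psi_s}(z)$ and $$G(z,\,\tau)=(1+b_mL_{N_m})\cdots(1+b_1L_{N_1})\,(e^A)^*\Psi_s-\Psi_{s+\tau}.$$ At $(z,\,\tau)=(0,\,0)$ we have $G=0$, $\partial_zG=\mbox{Id}$ and $\partial_\tau G=0$. The implicit function theorem gives a solution $z=z(x,\,s,\,\tau)$ of $G=0$. It is smooth, and it is $O(\tau^2)$ uniformly on $X\times[0,\,1]$.

Take $\tau=1/k$ with $k$ a large integer. Then $0<b_j\leq C'\tau$. So $b_jL_{N_j}=L_{\sqrt{b_j}N_j}$, and $\sqrt{b_j}\,N_j$ is smooth with trace of modulus at most $1/(2\sqrt\nu)$. We compose the identities $G=0$ for $s=0,\,1/k,\dots,(k-1)/k$. We then use (\ref{eqn:conjugation}) to move all the pullbacks to the right, where they turn $\Psi_0$ into the $p$-th power of another metric. Conjugation preserves the traces and the shape $v\otimes\xi$. \hfill $\Box$

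\begin{Lem}\label{Lem:corrugation} Let $\Phi$ be a real $(p,\,p)$-form, $v$ a $(1,\,0)$-vector field and $\xi$ a $(1,\,0)$-form on $X$. Put $H=v\otimes\xi$. For every $\varepsilon>0$ there exist a smooth function $f:X\to\C$ with $|f|\leq\sqrt\nu$ and a real form $E$ with $\|E\|_0\leq\varepsilon$ such that $$(1+L_H)\,\Phi\equiv(I+fH)^*\Phi+E.$$
\end{Lem}

\noindent {\it Proof.} Let $\varepsilon'>0$. Cover $X$ by finitely many open sets $U_1,U_2,\dots$ carrying smooth real functions $\psi_k$ with $|\partial\psi_k-\xi|<\varepsilon'$. Since $\dim_\R X=2n$, after refining we may assume that each point lies in at most $\nu$ of these sets. Choose smooth $\chi_k\geq 0$ with compact support in $U_k$ and $\sum\chi_k^2=1$. For $\lambda>0$, put $$f=\sum_k\chi_k\,e^{i2^k\lambda\psi_k}.$$ Then $|f|\leq\sum\chi_k\leq\sqrt\nu$. By (\ref{eqn:pullback}), $$(I+fH)^*\Phi-(1+L_H)\,\Phi=2\re\,(f\,\xi\wedge\iota_v\Phi)+(|f|^2-1)\,L_H\Phi.$$ The right-hand side is a finite sum of terms $2\re\,(e^{i\mu\varphi}\,\xi\wedge Z)$ of the following two kinds: \begin{eqnarray*}&&\mu=2^k\lambda,\hspace{3ex}\varphi=\psi_k,\hspace{3ex}Z=\chi_k\,\iota_v\Phi;\\ &&\mu=(2^k-2^l)\lambda,\hspace{3ex}\varphi=\frac{2^k\psi_k-2^l\psi_l}{2^k-2^l},\hspace{3ex}Z=\chi_k\chi_l\,\iota_v\bar\dd_H\Phi\hspace{3ex}(k>l).\end{eqnarray*}

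In all cases $\mu\geq\lambda$, and $|\partial\varphi-\xi|\leq 3\varepsilon'$ on the support of $Z$. The sum of the $|Z|$ is bounded independently of the cover. So replacing $\xi$ by $\partial\varphi$ in every term produces an error of at most $C\varepsilon'$, with $C$ independent of $\varepsilon'$ and $\lambda$. By (\ref{eqn:oscillation}), what remains is $O(1/\lambda)$ modulo $\mbox{Im}\,D$. We choose $\varepsilon'$ small and then $\lambda$ large. \hfill $\Box$

\begin{Prop}\label{Prop:approximate} There is a compact subset $\Kc$ of the bundle of positive definite $(1,\,1)$-forms with the following property. For every $\varepsilon>0$ there exist a metric $\omega$ with values in $\Kc$ and a real form $E$ such that $\omega^p+E\equiv\Psi_1$ and $\|E\|_0\leq\varepsilon$.
\end{Prop}

\noindent {\it Proof.} We use Lemma \ref{Lem:factorisation}. If $|z|\leq\sqrt\nu$, then $\det(I+zH_j)=1+z\tr H_j\neq 0$. So the forms $$\Big((I+z_1H_1)\cdots(I+z_rH_r)\Big)^*\widehat\omega(x),\hspace{5ex}x\in X,\hspace{2ex}|z_j|\leq\sqrt\nu,$$ make up a compact set $\Kc$ of positive definite forms.

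Put $\Phi_j=(1+L_{H_j})\cdots(1+L_{H_1})\,\widehat\omega^{\,p}$. For any smooth automorphism $g$ of $T^{1,\,0}X$, formula (\ref{eqn:conjugation}) gives $g^*\Phi_j=(1+L_{g^{-1}H_jg})\,g^*\Phi_{j-1}$. Lemma \ref{Lem:corrugation} then provides $f_j$ and $E_j$, with $|f_j|\leq\sqrt\nu$ and $\|E_j\|_0\leq\varepsilon/r$, such that $$g^*\Phi_j\equiv(I+f_j\,g^{-1}H_jg)^*g^*\Phi_{j-1}+E_j=\Big((I+f_jH_j)\,g\Big)^*\Phi_{j-1}+E_j.$$ We apply this for $j=r,\,r-1,\dots,1$, starting from $g=I$. \hfill $\Box$

\subsection{H\"older continuous roots}\label{subsection:Holder}

Fix a compact neighbourhood $\Kc'$ of $\Kc$ in the bundle of positive definite forms. By Proposition \ref{Prop:pairs}, we can apply Lemma \ref{Lem:uniform} to $Y=\{\omega^p\,\mid\,\omega\in\Kc'\}$. In this subsection, $m$, $N_j=w_j\otimes\partial\varphi_j$, $\rho$ and $\kappa$ denote the resulting data.

Put $M:=3(m+3)$ and let $\ell\geq 1$ be a parameter. For $0<\delta<1$, we say that a pair $(\omega,\,E)$ of a smooth metric and a smooth real $(p,\,p)$-form is {\it $\delta$-admissible} if $$\|E\|_0\leq\delta,\hspace{3ex}\|E\|_1\leq\lambda,\hspace{3ex}\|\omega\|_1\leq\lambda,\hspace{3ex}\|\omega\|_2\leq\lambda^2,\hspace{3ex}\mbox{where}\hspace{2ex}\lambda=\ell\,\delta^{-M}.$$ Below, the constants $C$ depend on $X$, $\gamma$, $\Kc'$ and the above data, but not on $\delta$, $\ell$, $\omega$ or $E$.

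\begin{Lem}\label{Lem:stage} There is $\delta_*>0$, independent of $\ell$, such that the following holds for $\delta\leq\delta_*$. With every $\delta$-admissible pair $(\omega,\,E)$ such that $\omega$ takes values in $\Kc'$, one can associate a $\delta^{4/3}$-admissible pair $(\omega',\,E')$ satisfying $$\omega'^{\,p}+E'\equiv\omega^p+E\hspace{3ex}\mbox{and}\hspace{3ex}\|\omega'-\omega\|_0\leq C\delta^{1/2}.$$ For fixed $\delta$ and $\ell$, the map $(\omega,\,E)\mapsto(\omega',\,E')$ is continuous in the $C^\infty$ topology.
\end{Lem}

\noindent {\it Proof.} Put $\mu_j=\lambda\,\delta^{-2-j}$ for $0\leq j\leq m$.

\vspace{1ex}

$\bullet$ {\it Decomposition of the error.} Let $\widetilde E=S_{\mu_0}E$, where $S_\mu$ is the smoothing operator of (A) in the Appendix. Then $\|E-\widetilde E\|_0\leq C\delta^2$. For small $\delta$, the form $e=\widetilde E/\delta$ satisfies $\|e\|_0\leq 2$, and $\|e\|_k\leq C\mu_0^k$ for $k=1,2$.

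Fix $C_0$ so large that all the components $b_j$ of $\rho_\Phi(e')+C_0\kappa_\Phi$ are $\geq 1$ whenever $\Phi\in Y$ and $|e'|\leq 2$. Put $$(A,\,b)=\delta\,\big(\rho_{\omega^p}(e)+C_0\,\kappa_{\omega^p}\big)\hspace{3ex}\mbox{and}\hspace{3ex}a_j=\sqrt{b_j}.$$ Then \begin{eqnarray}\label{eqn:decomposition}\widetilde E=(\dd_A+\bar\dd_A)\,\omega^p+\sum_ja_j^2\,L_{N_j}\omega^p.\end{eqnarray} Moreover, $A/\delta$ and $a_j/\delta^{1/2}$ are fixed smooth functions of $(x,\,\omega,\,e)$, evaluated on a fixed compact set. The chain rule gives \begin{eqnarray}\label{eqn:amplitudes}\|A\|_k\leq C\delta\,\mu_0^k\hspace{3ex}\mbox{and}\hspace{3ex}\|a_j\|_k\leq C\delta^{1/2}\mu_0^k,\hspace{5ex}k=0,1,2.\end{eqnarray}

$\bullet$ {\it The new metric.} We define $$\omega^{(0)}=(I+A)^*\omega,\hspace{3ex}\omega^{(j)}=\big(I+a_j\,e^{i\mu_j\varphi_j}N_j\big)^*\omega^{(j-1)}\hspace{2ex}(1\leq j\leq m),\hspace{3ex}\omega'=\omega^{(m)}.$$ These are metrics if $\delta$ is small. By (\ref{eqn:amplitudes}) and induction on $j$, \begin{eqnarray}\label{eqn:steps}\|\omega^{(j)}-\omega\|_0\leq C\delta^{1/2}\hspace{3ex}\mbox{and}\hspace{3ex}\|\omega^{(j)}\|_k\leq C\mu_j^k,\hspace{5ex}k=0,1,2.\end{eqnarray} Put $\Phi_j=(\omega^{(j)})^p$. Formulae (\ref{eqn:pullback}) and (\ref{eqn:oscillation}) give \begin{eqnarray}\label{eqn:one-step}\Phi_j\equiv\Phi_{j-1}+a_j^2\,L_{N_j}\Phi_{j-1}-R_j,\hspace{3ex}\mbox{where}\hspace{2ex}R_j=2\re\bigg(\frac{e^{i\mu_j\varphi_j}}{i\mu_j}\,\partial\big(a_j\,\iota_{w_j}\Phi_{j-1}\big)\bigg).\end{eqnarray} By (\ref{eqn:amplitudes}) and (\ref{eqn:steps}), $\|R_j\|_0\leq C\delta^{1/2}\mu_{j-1}/\mu_j=C\delta^{3/2}$ and $\|R_j\|_1\leq C\mu_j$.

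\vspace{1ex}

$\bullet$ {\it The new error.} We define $$E'=(E-\widetilde E)+\Big(\omega^p+(\dd_A+\bar\dd_A)\,\omega^p-\Phi_0\Big)+\sum_ja_j^2\,L_{N_j}(\omega^p-\Phi_{j-1})+\sum_jR_j.$$ Summing (\ref{eqn:one-step}) over $j$ and using (\ref{eqn:decomposition}), we get $\omega'^{\,p}+E'\equiv\omega^p+E$.

In the $C^0$ norm, the first two terms of $E'$ are $O(\delta^2)$ and the last two are $O(\delta^{3/2})$. In the $C^1$ norm, all four are $O(\mu_m)$. The frequency attached to $\delta^{4/3}$ is $$\lambda'=\ell\,\delta^{-4M/3}=\lambda\,\delta^{-m-3}=\mu_m/\delta.$$ Thus $\|E'\|_0\leq C\delta^{3/2}$, $\|E'\|_1\leq C\delta\lambda'$, and $\|\omega'\|_k\leq C(\delta\lambda')^k$ for $k=1,2$. So $(\omega',\,E')$ is $\delta^{4/3}$-admissible if $\delta$ is small. The continuity follows from the formulae. \hfill $\Box$

\vspace{2ex}

We now iterate. We include a parameter $t$, which will absorb a finite-dimensional obstruction in $\S.$\ref{subsection:smooth}.

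\begin{Prop}\label{Prop:Holder} There exist $\alpha\in(0,\,1)$ and $\delta_0>0$ with the following property. For every smooth real $(p,\,p)$-form $t$ with $\|t\|_1\leq\delta_0/2$, there are smooth metrics $\omega_q(t)$ and smooth real forms $E_q(t)$, indexed by $q\geq 0$, such that:

\vspace{1ex}

(a)\, $\omega_q(t)^p+E_q(t)\equiv\Psi_1+t$;

\vspace{1ex}

(b)\, for each $q$, the map $t\mapsto(\omega_q(t),\,E_q(t))$ is continuous in the $C^\infty$ topology;

\vspace{1ex}

(c)\, as $q\to\infty$, $\omega_q(t)$ converges to a positive definite form $\omega_\infty(t)$ and $E_q(t)$ converges to $0$, in the $C^\alpha$ norm and uniformly in $t$.
\end{Prop}

\noindent {\it Proof.} Put $\delta_{q+1}=\delta_q^{4/3}$. Choose $\delta_0\leq\delta_*$ so small that every form within distance $C\sum_q\delta_q^{1/2}$ of an element of $\Kc$ in the same fibre lies in $\Kc'$. Proposition \ref{Prop:approximate} gives a pair $(\omega,\,E)$ such that $\omega$ takes values in $\Kc$, $\omega^p+E\equiv\Psi_1$ and $\|E\|_0\leq\delta_0/2$. Only now do we choose $\ell$. We take it so large that $(\omega,\,E+t)$ is $\delta_0$-admissible whenever $\|t\|_1\leq\delta_0/2$.

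Starting from this pair, Lemma \ref{Lem:stage} produces $\delta_q$-admissible pairs $(\omega_q(t),\,E_q(t))$. The metrics stay in $\Kc'$, and (a) and (b) hold. Put $\alpha=1/(4M)$. By interpolation, \begin{eqnarray*}\|\omega_{q+1}-\omega_q\|_{C^\alpha}&\leq&C\,\delta_q^{(1-\alpha)/2}\,\big(\ell\,\delta_q^{-4M/3}\big)^\alpha=C\,\ell^\alpha\,\delta_q^{1/6-\alpha/2},\\ \|E_q\|_{C^\alpha}&\leq&C\,\delta_q^{1-\alpha}\,\big(\ell\,\delta_q^{-M}\big)^\alpha=C\,\ell^\alpha\,\delta_q^{3/4-\alpha}.\end{eqnarray*} Both exponents are positive, and (c) follows. \hfill $\Box$

\subsection{An elliptic equation for forms and smooth roots}\label{subsection:smooth}

We will remove the error $E_q$ exactly, for one large $q$, by solving an equation of the shape \begin{eqnarray}\label{eqn:MA}(\omega+\star\, i\ddb y)^p+DD^*y=\omega^p+E+f\end{eqnarray} for a real $(p,\,p)$-form $y$. The form $f$ will range over a finite-dimensional space. The linearisation of the left-hand side at $y=0$ is the second-order operator $$\Ac_\omega\,y:=p\,\omega^{p-1}\wedge\star\, i\ddb y+DD^*y.$$ Recall that $\star$ and $D^*$ refer to the fixed smooth metric $\gamma$.

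\begin{Lem}\label{Lem:elliptic} For every continuous positive definite $(1,\,1)$-form $\omega$, the operator $\Ac_\omega$ is {\bf elliptic}.
\end{Lem}

\noindent {\it Proof.} Let $\xi+\bar\xi$ be a non-zero real covector, with $\xi$ of type $(1,\,0)$, and let $W=\ker\xi$. Let $\sigma$ be the complexified symbol of $D$. Its image is $\xi\wedge\Lambda^{p-1,\,p}+\bar\xi\wedge\Lambda^{p,\,p-1}$, which is the space of $(p,\,p)$-forms whose restriction to $W$ vanishes. The symbol of $\Ac_\omega$ is $$y\longmapsto-p\,\omega^{n-3}\wedge\star(i\xi\wedge\bar\xi\wedge y)+\sigma\sigma^*y.$$

Suppose that $y$ is in its kernel. The restriction of $\star(i\xi\wedge\bar\xi\wedge y)$ to $W$ is a non-zero multiple of the $(1,\,1)$-form $\star_W(y_{|W})$. Restricting to $W$, we therefore get $$(\omega_{|W})^{n-3}\wedge\star_W(y_{|W})=0.$$ Since $\dim W=n-1$, multiplication by $(\omega_{|W})^{n-3}$ is injective on $(1,\,1)$-forms. So $y_{|W}=0$. It follows that $\xi\wedge\bar\xi\wedge y=0$ and that $y\in\mbox{Im}\,\sigma$. The first fact gives $\sigma\sigma^*y=0$, and the second then gives $y=0$. \hfill $\Box$

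\vspace{2ex}

\noindent {\bf Proof of Theorem \ref{The:h-principle}.} Let $c^\alpha$ and $c^{2,\,\alpha}$ be the closures of the smooth real forms in $C^\alpha$ and $C^{2,\,\alpha}$. The form $\omega_*:=\omega_\infty(0)$ of Proposition \ref{Prop:Holder} lies in $c^\alpha$.

\vspace{1ex}

$\bullet$ {\it The linear problem.} Let $\omega\in c^\alpha$ be positive definite. By Lemma \ref{Lem:elliptic} and the Schauder estimate in (B) of the Appendix, $\Ac_\omega:c^{2,\,\alpha}\to c^\alpha$ has closed range and finite-dimensional kernel. For $\omega=\gamma$, the range contains a subspace of finite codimension of the smooth forms. Since these are dense, $\Ac_\gamma$ is Fredholm. The index is constant along the segment from $\gamma$ to $\omega_*$, so $\Ac_{\omega_*}$ is Fredholm too.

Choose a closed complement ${\cal Y}$ of its kernel. By density, we can choose a finite-dimensional complement $F$ of its range that consists of {\it smooth} forms. Then $(y,\,f)\mapsto\Ac_{\omega_*}y-f$ is an isomorphism from ${\cal Y}\times F$ to $c^\alpha$.

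\vspace{1ex}

$\bullet$ {\it The nonlinear problem.} Equation (\ref{eqn:MA}) is polynomial in $(\omega,\,E,\,y,\,f)$, and it holds when $E$, $y$ and $f$ vanish. The implicit function theorem gives a neighbourhood ${\cal U}$ of $\omega_*$ in $c^\alpha$ and $C^1$ maps $y(\omega,\,E)\in{\cal Y}$ and $f(\omega,\,E)\in F$ that solve (\ref{eqn:MA}) for $\omega\in{\cal U}$ and for $E$ small in $c^\alpha$. These maps vanish when $E=0$. After shrinking the neighbourhoods, we may assume that $\omega+\star\, i\ddb y>0$ and that \begin{eqnarray}\label{eqn:f-small}\|f(\omega,\,E)\|\leq C\,\|E\|_{C^\alpha}\end{eqnarray} for a fixed norm on $F$ and some constant $C$.

\vspace{1ex}

$\bullet$ {\it Removal of $f$.} We restrict the parameter $t$ to $F$. By (b) and (c) of Proposition \ref{Prop:Holder}, there is a closed ball ${\cal B}\subset F$ of positive radius about $0$ such that $\omega_q(t)\in{\cal U}$ for all $t\in{\cal B}$ and all large $q$. By (\ref{eqn:f-small}) and (c), for $q$ large the continuous map $$t\longmapsto-f\big(\omega_q(t),\,E_q(t)\big)$$ sends ${\cal B}$ into itself. It has a fixed point $t$ by Brouwer's theorem. For this $t$, put $$y=y\big(\omega_q(t),\,E_q(t)\big)\hspace{3ex}\mbox{and}\hspace{3ex}\widetilde\omega=\omega_q(t)+\star\, i\ddb y>0.$$ Equation (\ref{eqn:MA}) becomes \begin{eqnarray}\label{eqn:final}\widetilde\omega^{\,p}+DD^*y=\omega_q(t)^p+E_q(t)-t.\end{eqnarray}

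$\bullet$ {\it Regularity.} Equation (\ref{eqn:final}) is a second-order system for $y\in C^{2,\,\alpha}$ with {\it smooth} data. Its linearisation at $y$ is $\Ac_{\widetilde\omega}$, which is elliptic. So $y$ is smooth by (B), and so is $\widetilde\omega$. Finally, (\ref{eqn:final}) and (a) of Proposition \ref{Prop:Holder} give $\widetilde\omega^{\,p}\equiv\Psi_1$. \hfill $\Box$

\section{The existence criterion}\label{section:criterion}

\subsection{Proof of Theorem \ref{The:criterion}}

If $\omega$ is astheno-K\"ahler, then (b) holds with $\eta=\omega$ and (d) holds with $\Psi=\omega^{n-2}$. Condition (c) holds as well, because a positive current $i\ddb T\wedge\omega^{n-3}$ has total mass $\int_XT\wedge i\ddb\omega^{n-2}=0$. Conversely, each of (b) and (d) implies (a) by Theorem \ref{The:root}.

It remains to show that (c) implies (b) with the same $\omega$. Let ${\cal Z}$ be the Fr\'echet space of $d$-closed real $(n-1,\,n-1)$-forms, and consider the operator $${\cal P}:C^\infty_{1,\,1}(X,\,\R)\longrightarrow{\cal Z},\hspace{3ex}{\cal P}\eta=i\ddb(\eta\wedge\omega^{n-3}).$$

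$\bullet$ {\it The range of ${\cal P}$ is closed.} By Lemma \ref{Lem:elliptic}, the range of $\Ac_\omega$ has finite codimension in $C^\infty_{p,\,p}(X,\,\R)$. Since $\ddb D=0$, the operator $i\ddb$ maps this range into $\mbox{Im}\,{\cal P}$. So $\mbox{Im}\,{\cal P}$ has finite codimension in $i\ddb\,C^\infty_{p,\,p}(X,\,\R)$. The latter has finite codimension in ${\cal Z}$, because Bott-Chern cohomology is finite-dimensional. By the open mapping theorem, $\mbox{Im}\,{\cal P}$ is closed and ${\cal P}$ is open onto it.

\vspace{1ex}

$\bullet$ {\it Duality.} Suppose that $\ker{\cal P}$ does not meet the open convex cone of Hermitian metrics. The Hahn-Banach theorem gives a real $(n-1,\,n-1)$-current $\Theta$ that vanishes on $\ker{\cal P}$ and is positive on this cone. Thus $\Theta\geq 0$ and $\Theta\neq 0$.

By the previous point, $\Theta=T\circ{\cal P}$ for a continuous linear form $T$ on $\mbox{Im}\,{\cal P}$. We extend $T$ to all the real $(n-1,\,n-1)$-forms, so that it becomes a real $(1,\,1)$-current. Then $\Theta=i\ddb T\wedge\omega^{n-3}$, which contradicts (c). \hfill $\Box$

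\subsection{Example of a finite quotient with no astheno-K\"ahler metric}

We prove Theorem \ref{The:no-descent}. The metric on the cover is an instance of the construction in [Mat09] and [FGV19, Proposition 3.1]. The obstruction on the quotient is the usual Hodge index argument; compare [CR22].

Let $S\to S_0$ be an \'etale double cover of projective surfaces, with deck involution $\jmath$. Let ${\cal L}$ be the pullback to $S$ of a positive Hermitian line bundle on $S_0$, so that $\jmath$ lifts to an isometric involution of ${\cal L}$. On the complement ${\cal L}^\times$ of the zero section, $-i\ddb\log|u|^2$ is the pullback of a K\"ahler form $\beta$ on $S$.

The quotient of ${\cal L}^\times\times{\cal L}^\times$ by the diagonal action of $\C^*$ is a $\C^*$-bundle over $S\times S$. Dividing it by $[u:v]\mapsto[2u:v]$, we get a compact elliptic bundle $Q\to S\times S$. Let $X'$ be the product of $Q$ with a flat torus $({\mathbb T},\,\omega_{\mathbb T})$ of dimension $n-5$.

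The map $[u:v]\mapsto[v:\jmath u]$ induces an automorphism $h$ of $X'$ of order $4$. The group $\langle h\rangle$ acts freely on $S\times S$, hence on $X'$. We put $X=X'/\langle h\rangle$.

Let $\psi=\log(|u|^2/|v|^2)$, and let $\beta_1$, $\beta_2$ be the pullbacks of $\beta$ from the two factors. The forms $\partial\psi$ and $e:=i\ddb\psi=\beta_2-\beta_1$ are globally defined on $X'$. They satisfy \begin{eqnarray}\label{eqn:e}h^*e=-e\hspace{3ex}\mbox{and}\hspace{3ex}i\ddb(i\partial\psi\wedge\bar\partial\psi)=-e^2.\end{eqnarray}

$\bullet$ {\it $X'$ is astheno-K\"ahler.} For $a>0$, put $\omega_a=a\beta_1+\beta_2+\omega_{\mathbb T}$ and $\omega=\omega_a+i\partial\psi\wedge\bar\partial\psi$. This is a metric on $X'$, and (\ref{eqn:e}) gives $$i\ddb\omega^p=-p\,\omega_a^{n-3}\wedge e^2=-p\,\binom{n-3}{2}\,(a^2-4a+1)\,\beta_1^2\wedge\beta_2^2\wedge\omega_{\mathbb T}^{n-5}.$$ This vanishes for $a=2+\sqrt3$. The sum of the four forms $(h^k)^*\omega^p$ then descends to a $\ddb$-closed form on $X$ that lies pointwise in the interior of the strongly positive cone. So $X$ carries no non-zero weakly positive $\ddb$-exact $(2,\,2)$-current.

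\vspace{1ex}

$\bullet$ {\it $X$ is not astheno-K\"ahler.} Otherwise $X'$ has an $h$-invariant astheno-K\"ahler metric $\omega$. By uniqueness, the Gauduchon metric $\omega_G$ of volume $1$ conformal to $\omega$ is also invariant. Hence $\int_{X'}e\wedge\omega_G^{n-1}=0$ by (\ref{eqn:e}). By (D) of the Appendix, there is a function $\phi$ such that $e':=e+i\ddb\phi$ is $\omega$-primitive.

The form $e'^2$ is $\ddb$-exact by (\ref{eqn:e}), so $\int_{X'}e'^2\wedge\omega^{n-2}=0$. As $e'$ is primitive, the integrand is a negative constant times $|e'|^2_\omega\,\omega^n$. Therefore $e=-i\ddb\phi$. Then $\phi$ is harmonic, hence constant, on the elliptic fibres. So $\beta_2-\beta_1$ is exact on $S\times S\times{\mathbb T}$, which is false. \hfill $\Box$

\section{Further applications}\label{section:applications}

In each case we verify condition (d) of Theorem \ref{The:criterion}. We will use the following remark. Let $\omega_0\geq 0$ and $\theta$ be real $(1,\,1)$-forms on a compact Hermitian manifold with metric $\gamma$, and suppose that $\theta$ is positive definite on $\ker\omega_0$ at every point. By compactness, $C\omega_0+\theta\geq c\gamma$ for some $C,c>0$. Hence \begin{eqnarray}\label{eqn:adiabatic}\omega_0+t\theta\geq\frac{1}{2}\,\omega_0+ct\,\gamma\hspace{5ex}\mbox{for all small}\hspace{1ex}t>0.\end{eqnarray}

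\subsection{Examples of Moishezon manifolds}

We glue two K\"ahler forms whose classes need not match, by gluing their powers. The idea of working with the power rather than with the metric goes back, in the balanced case, to [Mic82] and [FLY12].

\begin{Prop}\label{Prop:gluing} Let $X=U\cup V$ be an open cover of a compact complex manifold of dimension $n\geq 3$, with $H^{2n-4}(U\cap V,\,\R)=0$. Let $\omega_0\geq 0$ be a $d$-closed $(1,\,1)$-form on $X$ that is positive definite on $U\cap V$. Suppose that $U$ and $V$ carry $d$-closed real $(1,\,1)$-forms $\theta_U$ and $\theta_V$ that are positive definite on $\ker\omega_0$.

Then $X$ is {\bf astheno-K\"ahler}.
\end{Prop}

\noindent {\it Proof.} Let $(\chi,\,1-\chi)$ be a partition of unity subordinate to $(U,\,V)$. The set $K=\mbox{Supp}\,\chi\cap\mbox{Supp}\,(1-\chi)$ is compact in $U\cap V$. By (\ref{eqn:adiabatic}), $\omega_t=\omega_0+t\,(\chi\theta_U+(1-\chi)\theta_V)$ is a metric for small $t>0$.

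By the hypothesis on $U\cap V$, we can write $(\omega_0+t\theta_U)^p-(\omega_0+t\theta_V)^p=dZ_t$ there, where $Z_t$ is real, polynomial in $t$ and zero at $t=0$. The form $$\Xi_t=\chi\,(\omega_0+t\theta_U)^p+(1-\chi)\,(\omega_0+t\theta_V)^p+d\chi\wedge Z_t$$ is $d$-closed on $X$. So its $(p,\,p)$-component $\Psi_t$ is $\ddb$-closed.

Outside $K$ we have $\Psi_t=\omega_t^p$. On $K$ we have $\Psi_t-\omega_t^p=O(t)$ and $\omega_0>0$. Thus $|\Psi_t-\omega_t^p|_{\omega_t}<\varepsilon_n$ on $X$ for small $t$. \hfill $\Box$

\vspace{2ex}

\noindent {\bf Proof of Theorem \ref{The:Moishezon}.} We use the classical device of flipping just one of several homologous curves. Let ${\bf M}(x)$ be a general $2\times(n-1)$ matrix of quadrics on $\Proj^{2n-2}$, and let $Z=\{\mbox{rank}\,{\bf M}\leq 1\}$. The set $\Sigma=\{{\bf M}=0\}$ consists of $2^{2n-2}$ points. Near each of them, the entries of ${\bf M}$ are local coordinates. Put $$X^+=\{(x,\,[s])\in\Proj^{2n-2}\times\Proj^1\,\mid\,s\,{\bf M}(x)=0\}.$$ This is a general complete intersection of $n-1$ very ample divisors, hence a connected projective manifold of dimension $n$. The projection $X^+\to Z$ is an isomorphism over $Z\setminus\Sigma$, and it has fibre $\Proj^1$ over each point of $\Sigma$.

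Fix $x_0\in\Sigma$, and let $V$ be the complement in $X^+$ of the fibre over $x_0$. After rescaling, a neighbourhood of $x_0$ in $Z$ is the set of matrices ${\bf M}=a\otimes v$ of norm $<1$, where $a\in\C^2$ and $v\in\C^{n-1}$. This neighbourhood has a second resolution, $$U=\{({\bf M},\,[v])\,\mid\,[v]\in\Proj^{n-2},\hspace{1ex}|{\bf M}|<1,\hspace{1ex}\mbox{both rows of}\hspace{1ex}{\bf M}\hspace{1ex}\mbox{lie in}\hspace{1ex}\C v\},$$ which is a ball bundle over $\Proj^{n-2}$. Gluing $U$ and $V$ over $Z$, we get a compact manifold $X$. It is bimeromorphic to $X^+$, hence Moishezon.

\vspace{1ex}

$\bullet$ {\it $X$ is astheno-K\"ahler.} Let $\omega_0$, $\theta_U$ and $\theta_V$ be the pullbacks of the Fubini-Study forms $i\ddb\log|\cdot|^2$ of $\Proj^{2n-2}$, $\Proj^{n-2}$ and $\Proj^1$ respectively. They have the positivity properties required in Proposition \ref{Prop:gluing}. The map $a\otimes v\mapsto[a]$ makes $U\cap V$ homotopy equivalent to an $S^{2n-3}$-bundle over $\Proj^1$. Its cohomology is therefore concentrated in degrees $0$, $2$, $2n-3$ and $2n-1$. Since $n\geq 4$, we get $H^{2n-4}(U\cap V,\,\R)=0$, and Proposition \ref{Prop:gluing} applies.

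\vspace{1ex}

$\bullet$ {\it $X$ is not K\"ahler.} Suppose that $\mathfrak c$ is a K\"ahler class on $X$. We have $H^2(V,\,\R)=H^2(X^+,\,\R)$, since $X^+\setminus V$ has codimension $\geq 2$. By the Lefschetz hyperplane theorem, $\mathfrak c_{|V}=c_0[\omega_0]+c_1[\theta_V]$. Integrating over the fibre above another point of $\Sigma$ gives $c_1>0$. Likewise, $\mathfrak c_{|U}=c_2[\theta_U]$ with $c_2>0$.

On $U\cap V$, the forms $\omega_0$ and $\theta_U+\theta_V=i\ddb\log|{\bf M}|^2$ are exact, whereas $[\theta_V]\neq 0$ by the Gysin sequence. Hence $c_1=-c_2$, a contradiction. \hfill $\Box$

\subsection{Covers, submersions and deformations}

$\bullet$ {\bf Proof of (i) of Theorem \ref{The:stability}.} Let $\pi:X'\to X$ be finite and let $\omega$ be astheno-K\"ahler on $X$. Cover $X$ by finitely many open sets whose preimages lie in disjoint unions of coordinate balls. These preimages carry strictly plurisubharmonic functions $\phi_k$. With a subordinate partition of unity $(\chi_k)$ on $X$, put $\phi=\sum_k(\chi_k\circ\pi)\,\phi_k$. On $\ker d\pi$, the form $i\ddb\phi$ equals $\sum_k(\chi_k\circ\pi)\,i\ddb\phi_k$, so it is positive definite there.

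Put $\omega_t=\pi^*\omega+t\,i\ddb\phi$ and $G_t=\sum_{j=0}^{p-1}\omega_t^j\wedge\pi^*\omega^{p-1-j}$. Then $\omega_t^p-\pi^*\omega^p=t\,i\ddb\phi\wedge G_t$. The form $$\Psi_t:=\pi^*\omega^p+D\Big(\frac{t}{2}\,i\bar\partial\phi\wedge G_t\Big)=\omega_t^p-t\,\re\,(i\bar\partial\phi\wedge\partial G_t)$$ is $\ddb$-closed. By (\ref{eqn:adiabatic}), the pullback of any fixed form on $X$ has bounded $\omega_t$-norm, and $|t\,\bar\partial\phi|_{\omega_t}\leq C\sqrt t$. Since $\partial\omega_t=\pi^*\partial\omega$, the norm $|\partial G_t|_{\omega_t}$ is bounded. So $|\Psi_t-\omega_t^p|_{\omega_t}\leq C\sqrt t$, and (d) holds for small $t$. \hfill $\Box$

\vspace{2ex}

\noindent$\bullet$ {\bf Proof of (ii) of Theorem \ref{The:stability}.} Let $\pi:X'\to X$ be the submersion and let $\theta$ be the given form. Let $\omega$ be astheno-K\"ahler on $X$, or arbitrary if $n=2$. We may assume that the fibres have dimension $r\geq 1$. Put $p'=n+r-2$. By (D), there is a function $u$ on $X$ such that $\ddb(e^{p'u}\omega^{n-1})=0$. For small $t>0$, we consider the metric $$\omega_t=\pi^*(e^{ru}\omega)+t\,e^{-(n-2)u\circ\pi}\,\theta.$$ We have $$\omega_t^{p'}=\sum_j\binom{p'}{j}\,t^j\,\theta^j\wedge\pi^*\Big(e^{(r-j)p'u}\,\omega^{p'-j}\Big).$$ For $j\leq r-2$, the form in brackets has top degree on $X$ or vanishes. For $j=r-1$ it is $e^{p'u}\omega^{n-1}$, and for $j=r$ it is $\omega^{n-2}$. So the sum $\Psi_t$ of the terms with $j\leq r$ is $\ddb$-closed.

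By (\ref{eqn:adiabatic}), $n$ eigenvalues of $\omega_t$ are bounded below and the other $r$ are at least $ct$. Hence any fixed form has $\omega_t$-norm $O(t^{-r})$. The terms with $j>r$ therefore have $\omega_t$-norm $O(t)$, and (d) holds for small $t$. \hfill $\Box$

\vspace{2ex}

\noindent$\bullet$ {\bf Proof of (iii) of Theorem \ref{The:stability}.} Extend an astheno-K\"ahler metric $\omega_0$ on $X_0$ to a smooth family of Hermitian metrics $\omega_t$ on $X_t$. The forms $\partial_t\bar\partial_t\omega_t^p$ vary smoothly with $t$ and vanish at $t=0$. By (C), there is a smooth family of forms $\Phi_t$, of type $(p,\,p)$ on $X_t$, such that $\Phi_0=0$ and $\partial_t\bar\partial_t\Phi_t=\partial_t\bar\partial_t\omega_t^p$. Then $\Psi_t=\omega_t^p-\re\Phi_t$ satisfies (d) for small $t$. The last assertion of (iii) is also contained in (C). \hfill $\Box$

\section{Appendix: Standard analytic facts}\label{section:Appendix}

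All the manifolds below are compact and connected, and $0<\alpha<1$.

\vspace{1ex}

(A)\, {\it Smoothing and interpolation.} Convolution in charts and a partition of unity give linear smoothing operators $S_\mu$, for $\mu\geq 1$, on the sections of a real vector bundle. They satisfy $$\|S_\mu u-u\|_0\leq C\mu^{-1}\|u\|_1,\hspace{3ex}\|S_\mu u\|_1\leq C\|u\|_1,\hspace{3ex}\|S_\mu u\|_2\leq C\mu\,\|u\|_1.$$ One also has $\|u\|_{C^\alpha}\leq C\,\|u\|_0^{1-\alpha}\,\|u\|_1^\alpha$.

\vspace{1ex}

(B)\, {\it Elliptic systems.} Let $\Ac$ be a linear second-order operator on a vector bundle, with $C^\alpha$ coefficients and invertible principal symbol. Then $\|y\|_{C^{2,\,\alpha}}\leq C\,(\|\Ac y\|_{C^\alpha}+\|y\|_0)$. A $C^{2,\,\alpha}$ solution of a smooth nonlinear second-order system is smooth if the linearisation at that solution is elliptic. For both facts, see [DN55].

If $\Ac$ has smooth coefficients, its range has finite codimension in the smooth sections. Among bounded operators between Banach spaces with closed range and finite-dimensional kernel, the index (possibly $-\infty$) is locally constant [Kat66, IV, $\S.5$].

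\vspace{1ex}

(C)\, {\it Bott-Chern theory} ([KS60], [Sch07]). The Bott-Chern Laplacian $\Delta_{BC}$ is self-adjoint and elliptic, and its kernel is isomorphic to the Bott-Chern cohomology. If $v$ is $\ddb$-exact, then $\Phi=(\ddb)^*\Delta_{BC}^{-1}v$ solves $\ddb\Phi=v$. In a smooth family, the Green operator $\Delta_{BC}^{-1}$ varies smoothly in each bidegree in which the dimension of the kernel is constant. The Bott-Chern numbers of a $\ddb$-manifold are unchanged by small deformations [AT13].

\vspace{1ex}

(D)\, {\it Gauduchon's theorem} [Gau77]. In dimension $n\geq 2$, every Hermitian metric $\omega$ is conformal to a Gauduchon metric $\omega_G$, which is unique up to a constant factor. For a real $(1,\,1)$-form $e$, the equation $(e+i\ddb\phi)\wedge\omega^{n-1}=0$ has a real solution $\phi$ if and only if $\int_Xe\wedge\omega_G^{n-1}=0$.

\vspace{3ex}

\noindent {\bf References.}

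\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

[AB93]\, L. Alessandrini, G. Bassanelli --- {\it Metric Properties of Manifolds Bimeromorphic to Compact K\"ahler Spaces} --- J. Diff. Geom. {\bf 37} (1993), 95-121.

[AT13]\, D. Angella, A. Tomassini --- {\it On the $\ddb$-Lemma and Bott-Chern Cohomology} --- Invent. Math. {\bf 192} (2013), 71-81.

[CDS12]\, S. Conti, C. De Lellis, L. Sz\'ekelyhidi Jr. --- {\it h-Principle and Rigidity for $C^{1,\alpha}$ Isometric Embeddings} --- Abel Symp. {\bf 7}, Springer (2012), 83-116.

[Chi14]\, I. Chiose --- {\it Obstructions to the Existence of K\"ahler Structures on Compact Complex Manifolds} --- Proc. Amer. Math. Soc. {\bf 142} (2014), 3561-3568.

[CR22]\, I. Chiose, R. R\u{a}sdeaconu --- {\it Remarks on Astheno-K\"ahler Manifolds, Bott-Chern and Aeppli Cohomology Groups} --- arXiv:2210.14126.

[DGMS75]\, P. Deligne, P. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

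[DN55]\, A. Douglis, L. Nirenberg --- {\it Interior Estimates for Elliptic Systems of Partial Differential Equations} --- Comm. Pure Appl. Math. {\bf 8} (1955), 503-538.

[Egi01]\, N. Egidi --- {\it Special Metrics on Compact Complex Manifolds} --- Diff. Geom. Appl. {\bf 14} (2001), 217-234.

[FGV19]\, A. Fino, G. Grantcharov, L. Vezzoni --- {\it Astheno-K\"ahler and Balanced Structures on Fibrations} --- Int. Math. Res. Not. (2019), no. 22, 7093-7117; arXiv:1608.06743.

[FLY12]\, J. Fu, J. Li, S.-T. Yau --- {\it Balanced Metrics on Non-K\"ahler Calabi-Yau Threefolds} --- J. Diff. Geom. {\bf 90} (2012), 81-129.

[FT11]\, A. Fino, A. Tomassini --- {\it On Astheno-K\"ahler Metrics} --- J. London Math. Soc. {\bf 83} (2011), 290-308.

[FWW13]\, J. Fu, Z. Wang, D. Wu --- {\it Semilinear Equations, the $\gamma_k$ Function and Generalized Gauduchon Metrics} --- J. Eur. Math. Soc. {\bf 15} (2013), 659-680.

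[Gau77]\, P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris, S\'er. A, {\bf 285} (1977), 387-390.

[Gro86]\, M. Gromov --- {\it Partial Differential Relations} --- Springer, 1986.

[HL83]\, R. Harvey, H. B. Lawson --- {\it An Intrinsic Characterization of K\"ahler Manifolds} --- Invent. Math. {\bf 74} (1983), 169-198.

[JY93]\, J. Jost, S.-T. Yau --- {\it A Nonlinear Elliptic System for Maps from Hermitian to Riemannian Manifolds and Rigidity Theorems in Hermitian Geometry} --- Acta Math. {\bf 170} (1993), 221-254; correction, {\bf 173} (1994), 307.

[Kat66]\, T. Kato --- {\it Perturbation Theory for Linear Operators} --- Springer, 1966.

[KS60]\, K. Kodaira, D. C. Spencer --- {\it On Deformations of Complex Analytic Structures, III} --- Ann. of Math. {\bf 71} (1960), 43-76.

[LU17]\, A. Latorre, L. Ugarte --- {\it On Non-K\"ahler Compact Complex Manifolds with Balanced and Astheno-K\"ahler Metrics} --- C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 90-93.

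[LU26]\, A. Latorre, L. Ugarte --- {\it On Astheno-K\"ahler Nilmanifolds with Balanced Metrics} --- arXiv:2606.28545.

[LYZ94]\, J. Li, S.-T. Yau, F. Zheng --- {\it On Projectively Flat Hermitian Manifolds} --- Comm. Anal. Geom. {\bf 2} (1994), 103-109.

[Mat09]\, K. Matsuo --- {\it Astheno-K\"ahler Structures on Calabi-Eckmann Manifolds} --- Colloq. Math. {\bf 115} (2009), 33-39.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[MS03]\, S. M\"uller, V. \v{S}ver\'ak --- {\it Convex Integration for Lipschitz Mappings and Counterexamples to Regularity} --- Ann. of Math. {\bf 157} (2003), 715-742.

[Nas54]\, J. Nash --- {\it $C^1$ Isometric Imbeddings} --- Ann. of Math. {\bf 60} (1954), 383-396.

[Pop22]\, D. Popovici --- {\it Pluriclosed Star Split Hermitian Metrics} --- arXiv e-print, November 2022.

[Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

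[Sfe23]\, T. Sferruzza --- {\it Deformations of Astheno-K\"ahler Metrics} --- arXiv:2305.03657.

[STW17]\, G. Sz\'ekelyhidi, V. Tosatti, B. Weinkove --- {\it Gauduchon Metrics with Prescribed Volume Form} --- Acta Math. {\bf 219} (2017), 181-211.

\endgroup

\end{document}
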